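\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\G}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
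\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Symmetry types without Kloosterman sums]
{The $\GL(3)$ Kuznetsov Formula without Kloosterman Sums,
and Symmetry Types of families of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Goldfeld and Kontorovich: the
orthogonality relation for the Fourier coefficients of $\GL(3)$ Maass forms, and
the low-lying zero densities of the standard, symmetric square and adjoint
families. The weights, the power saving and the supports are theirs. The
analysis of Kloosterman terms and Mellin--Barnes integrals is replaced by a count
of lattice vectors and an integration by parts.
\end{abstract}

\maketitle
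\tableofcontents

\section{Introduction}

\subsection{Symmetry Types}

According to Katz and Sarnak \cite{KS99}, the zeros near the central point in a
natural family of $L$-functions are modelled by a classical matrix group. The
group can be recognized from the one-level density, tested against functions of
restricted Fourier support; see for instance \cite{ILS00}. Goldfeld and
Kontorovich \cite{GK13} computed this density for three families attached to the
Maass cusp forms $\phi$ on $\GL(3,\Z)$. They found that the $L$-functions of
$\phi$ and of $\sym^2\phi$ have unitary symmetry, and that those of $\Ad\phi$
have symplectic symmetry. Their main tool is an orthogonality relation, and most
of their work goes into bounding the Kloosterman terms of the $\GL(3)$ Kuznetsov
formula.

Our aim is to prove both results without computing those terms. The argument
rests on three observations.
\begin{enumerate}
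\item Poincar\'e series supported high in the cusp are exactly orthogonal.
Lower down, the Cauchy--Schwarz inequality bounds their inner products well
enough.
\item Up to a Gaussian and an admissible error, the weight used in \cite{GK13}
is the integral of $|W_\nu(y)|^2(\det y)^{R+1}$, where $W_\nu$ is the Whittaker
function. So it suffices to treat one height $y$ at a time, and then integrate.
\item Little of that integral comes from low in the cusp. This follows from the
differential equation of $W_\nu$.
\end{enumerate}
We first fix the notation needed to state the theorems.

\subsection{Hecke-Maass forms}

Let $\fh^3=\GL(3,\R)/(O(3)\cdot\R^\times)$ and $\G=\SL(3,\Z)$, so that
$\GL(3,\Z)=\pm\G$. Let $\{\phi_j\}$ be an orthogonal basis of Hecke-Maass cusp
forms on $\G\bk\fh^3$. The form $\phi_j$ has Fourier coefficients $A_j(m)$,
indexed by $m=(m_1,m_2)\in\Z_{\ge1}^2$ and normalized by $A_j(1,1)=1$, and it has
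a spectral parameter $\nu^{(j)}$. For $\nu=(\nu_1,\nu_2)$ we write
\[
\nu_3=\nu_1+\nu_2,\qquad
\alpha_1=2\nu_1+\nu_2,\quad \alpha_2=\nu_2-\nu_1,\quad \alpha_3=-\nu_1-2\nu_2 .
\]
The Weyl group acts by permuting the $\alpha_k$. As in \cite{GK13}, we assume the
Ramanujan conjecture at infinity throughout. That is, every $\nu^{(j)}$ lies in
the plane $\fa:=(i\R)^2$. On $\fa$ we put
\[
\|\nu\|^2:=\sum_{k=1}^3|\alpha_k|^2,\qquad H_\nu:=1+\|\nu\|,\qquad
C_\nu:=\prod_{k=1}^3(1+|\nu_k|)\ll H_\nu^3 .
\]

\subsection{The Orthogonality Relation}

Let $\cL_j:=\Res_{s=1}L(s,\phi_j\times\tilde\phi_j)$. Fix $R\ge10$. For
$T\ge2$ and $\nu\in\fa$, the weight of \cite{GK13} is
\begin{equation}\label{eq:h}
h_{T,R}(\nu):=e^{-\|\nu\|^2/T^2}\prod_{k=1}^3
\frac{\left|\G\left(\frac{2+R+3\nu_k}{4}\right)\right|^4}
     {\left|\G\left(\frac{1+3\nu_k}{2}\right)\right|^2}.
\end{equation}
Given $m,n\in\Z_{\ge1}^2$, we always write $Q:=m_1m_2n_1n_2$.

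\begin{thm}\label{thm:orth}
Assume the Ramanujan conjecture at infinity. There is a constant $c>0$, depending
on $R$, such that
\begin{equation}\label{eq:Weyl}
\sum_j\frac{h_{T,R}(\nu^{(j)})}{\cL_j}\sim c\,T^{5+3R}\qquad(T\to\infty).
\end{equation}
For every $\vep>0$ and all $m,n\in\Z_{\ge1}^2$,
\begin{equation}\label{eq:orth}
\sum_jA_j(m)\overline{A_j(n)}\,\frac{h_{T,R}(\nu^{(j)})}{\cL_j}
=\delta_{m,n}\sum_j\frac{h_{T,R}(\nu^{(j)})}{\cL_j}
+O_{R,\vep}\big(Q^2\,T^{3+3R+\vep}\big).
\end{equation}
\end{thm}

\begin{rmk}
The proof in \cite{GK13} inverts the Whittaker transform of the weight, estimates
the resulting four-fold Mellin--Barnes integral and its residues, and inserts the
bounds into the Kloosterman integrals. Blomer \cite{Blo13} starts instead from an
explicit function on the geometric side. He needs an asymptotic formula for its
Whittaker transform, and bounds for the Kloosterman sums and for the oscillatory
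integrals. In return he obtains a sharper error term, and a larger support in
Theorem \ref{thm:main} below; we do not recover these improvements. A third
approach, through explicit kernel functions, is due to Buttcane \cite{But16}.
\end{rmk}

\begin{rmk}
The closest earlier argument is that of Jana \cite{Jan21}, which builds on
\cite{JN19}. He too chooses test functions for which only the identity term of
the Kuznetsov formula survives; see also \cite{Blo23} in the level aspect. His
family is ordered by conductor and his weight is not explicit, so Theorem
\ref{thm:orth} does not follow. Combining a point-pair invariant with Stade's
formula is the idea behind X.~Li's Kuznetsov formula \cite[\S11.6]{Gol06}. Lemma
\ref{lem:lattice} is classical reduction theory, in the spirit of
\cite[Lemma 2.10]{Iwa02}. What we add is observations (2) and (3) above, which
let a soft argument reach the prescribed weight \eqref{eq:h} with a power saving.
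\end{rmk}

\subsection{Low-Lying Zeros}

Let $\rho$ be the standard, symmetric square or adjoint representation of
$\SL(3,\C)$, and let $L(s,\rho(\phi))$ be the associated $L$-function. We attach
the following data to $\rho$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\rho&\std&\sym^2&\Ad\\ \hline
d_\rho&3&6&6\\
\delta_\rho&4/15&2/27&2/27\\
W_\rho(x)&1&1&1-\frac{\sin2\pi x}{2\pi x}
\end{array}
\]
Write $\E_T$ and $\PP_T$ for expectation and probability when $\phi_j$ is chosen
with probability proportional to $h_{T,R}(\nu^{(j)})/\cL_j$. Let $C_\rho$ be any
function of $T$ with $C_\rho\asymp T^{d_\rho}$. The average conductor of the
family, which is the choice made in \cite{GK13}, has this size by
\eqref{eq:cond} below. For an even Schwartz function $\psi$, set
\[
D(\rho(\phi);\psi):=\sum_\gamma\psi\Big(\gamma\,\frac{\log C_\rho}{2\pi}\Big),
\]
where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\rho(\phi))$, with
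multiplicity.

\begin{thm}\label{thm:main}
Assume the Ramanujan conjectures, and GRH for the functions $L(s,\rho(\phi_j))$.
If $\hat\psi$ is supported in $(-\delta_\rho,\delta_\rho)$, then as $T\to\infty$,
\[
\E_T\,D(\rho(\phi);\psi)=\int_\R\psi(x)W_\rho(x)\,dx+O\Big(\frac1{\log T}\Big).
\]
In particular, the standard and symmetric square families are unitary, and the
adjoint family is symplectic.
\end{thm}

\begin{rmk}
This is the main theorem of \cite{GK13}, where the error term is
$O(\log\log T/\log T)$. As there, GRH serves only to make the $\gamma$ real. We
deduce it from Theorem \ref{thm:orth} by the usual method \cite{ILS00,GK13}, and
follow Shin and Templier \cite{ST16} in using the Frobenius--Schur indicator to
treat the three cases together. For densities without the weight $1/\cL_j$,
obtained from the Arthur--Selberg trace formula, see \cite{MT21}.
\end{rmk}

\subsection{Outline}

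In \S\ref{sec:pre} we state the classical results that we use. Observation (1) is
made precise in \S\ref{sec:Poinc}, and observation (3) in \S\ref{sec:test}; they
combine to give Proposition \ref{prop:main}, which replaces the Kuznetsov
formula. Observation (2) then yields Theorem \ref{thm:orth} in
\S\ref{sec:pfOrth}. We treat the explicit formula in \S\ref{sec:expl}, and prove
Theorem \ref{thm:main} in \S\ref{sec:pfMain}.

Implied constants may depend on $R$, $\vep$, $\psi$, the constants in
$C_\rho\asymp T^{d_\rho}$, and fixed exponents. They never depend on $T$, $m$,
$n$, $\nu$, or the auxiliary objects $f$, $q$, $\eta$, $\xi$ below.

\section{Preliminaries on Automorphic Forms on $\GL_3(\Z)$}\label{sec:pre}

\subsection{The Whittaker Function}

Let $U$ be the group of upper triangular unipotent matrices. A point of $\fh^3$
is written uniquely as
\[
z=xy,\qquad
x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad
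y=\diag(y_1y_2,\,y_1,\,1).
\]
We identify $y=y(z)$ with $(y_1,y_2)\in\R_+^2$, and put $y_0:=\min(y_1,y_2)$.
Thus $\det y=y_1^2y_2$. The invariant measure is $dz=dx\,d^*y$, with
$d^*y=dy_1dy_2/(y_1y_2)^3$. Let $e_m(x):=e^{2\pi i(m_1x_1+m_2x_2)}$.

For $\nu\in\fa$, let $W_\nu$ be Jacquet's completed Whittaker function divided by
$\prod_k|\G(\frac{1+3\nu_k}2)|$; this is the function $\tilde W$ of
\cite[\S2]{Blo13}. It is an eigenfunction of the invariant differential operators
with parameter $\nu$, and $W_\nu(xy)=e_{(1,1)}(x)W_\nu(y)$. We need two more facts
about it.

The first is its Laplace equation, with eigenvalue $1+\frac12\|\nu\|^2$. Put
$w(y):=W_\nu(y)/(y_1y_2)$ and $\partial_i:=y_i\,\partial/\partial y_i$. By the
formula for the Laplacian in \cite[\S6.1]{Gol06}, the equation reads
\begin{equation}\label{eq:Toda}
\cD w=\Big(4\pi^2(y_1^2+y_2^2)-\tfrac12\|\nu\|^2\Big)w,\qquad
\cD:=\partial_1^2-\partial_1\partial_2+\partial_2^2 .
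\end{equation}
(This is the quantum Toda equation, as in \cite{Kos79}.)

The second is Stade's formula \cite{Sta02}, \cite[Proposition 2]{Blo13}. For
$s\ge1$ there is a constant $c_s>0$ such that
\begin{equation}\label{eq:Stade}
\Theta_s(\nu):=\int_{\R_+^2}|W_\nu(y)|^2(\det y)^s\,d^*y
=c_s\prod_{k=1}^3
\left|\frac{\G\left(\frac{s+3\nu_k}2\right)}{\G\left(\frac{1+3\nu_k}2\right)}\right|^2 .
\end{equation}
By Stirling's formula, $\Theta_s(\nu)\asymp C_\nu^{s-1}$.

\subsection{The Plancherel and Paley--Wiener Theorems}

For $f\in C_c^\infty(\R_+^2)$ put
$f^\sharp(\nu):=\int W_\nu(y)\overline{f(y)}\,d^*y$. The Whittaker--Plancherel
formula \cite{GK12,Wal23} states that
\begin{equation}\label{eq:Planch}
\|f\|^2:=\int_{\R_+^2}|f(y)|^2\,d^*y=\int_\fa|f^\sharp(\nu)|^2\,d\mu(\nu),
\end{equation}
where $d\mu$ is a positive constant times
$\prod_k|\nu_k|\tanh(\frac{3\pi}2|\nu_k|)\,d\nu$, and $d\nu$ is Lebesgue measure.
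In particular, $d\mu\ll H_\nu^3\,d\nu$.

Let $\PW$ be the space of Weyl-invariant functions on $\fa$ which are Fourier
transforms of smooth functions supported in the unit ball. The spherical
Paley--Wiener theorem and the mean value property of eigenfunctions
\cite[Ch.~IV, \S\S2,\,7]{Hel84} give the following. There is a fixed compact subset
of $\fh^3$ such that, for each $q\in\PW$, some smooth function $k$ supported in
that subset satisfies
\begin{equation}\label{eq:PW}
\int_{\fh^3}F(z)\,k(g^{-1}z)\,dz=q(\nu)F(g)\qquad(g\in\GL(3,\R))
\end{equation}
for every eigenfunction $F$ of the invariant differential operators with
parameter $\nu$. We fix $\kappa\ge1$ such that $\kappa^{-1}\le y_1,y_2\le\kappa$
on this compact set. For $\eta\in\R_+^2$ we define the box
\[
\cB(\eta):=[\eta_1/\kappa,\,\kappa\eta_1]\times[\eta_2/\kappa,\,\kappa\eta_2].
\]

\subsection{The Spectral Decomposition}

For $f\in C_c^\infty(\R_+^2)$ and $m\in\Z_{\ge1}^2$, define
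\[
F_m(xy):=\frac{f(m_1y_1,m_2y_2)}{m_1m_2}\,e_m(x),\qquad
P_mf(z):=\sum_{\gamma\in U(\Z)\bk\G}F_m(\gamma z).
\]
The normalization is such that
\begin{equation}\label{eq:diag}
\int_{U(\Z)\bk\fh^3}F_n\overline{F_m}\,dz=\delta_{m,n}\|f\|^2 .
\end{equation}
Parseval's identity in $L^2(\G\bk\fh^3)$ takes the form
\begin{equation}\label{eq:spec}
\langle P_nf,P_mf\rangle
=\int_\Pi A_\varpi(m)\overline{A_\varpi(n)}\,|f^\sharp(\nu_\varpi)|^2\,d\varpi ;
\end{equation}
see \cite[(8.1)]{Blo13}. Each point $\varpi$ of the spectrum $\Pi$ has a parameter
$\nu_\varpi\in\fa$ and Hecke eigenvalues $A_\varpi(m)$, with $A_\varpi(1,1)=1$. Up
to positive constant factors, the measure $d\varpi$ is given by
\begin{itemize}
\item the mass $1/\cL_j$ at the cusp form $\phi_j$;
\item $\prod_k|\zeta(1+3\nu_k)|^{-2}\,d\nu$ on the minimal Eisenstein series;
\item $L(1,\Ad u)^{-1}|L(1+3it,u)|^{-2}\,dt$ on the maximal Eisenstein series
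attached to a Hecke-Maass cusp form $u$ for $\GL(2,\Z)$ of eigenvalue
$\frac14+r^2$. Here $t,r\in\R$ and $\nu_\varpi=(it-\frac{ir}3,\frac{2ir}3)$.
\end{itemize}
On $\|\nu_\varpi\|\le X$, with $X\ge1$, the Eisenstein densities are $O(X^\vep)$,
by the classical bound for $1/\zeta(1+it)$ and by \cite{HL94,HR95}. There are
$O(X^2)$ forms $u$ with $|r|\ll X$. Hence
\begin{equation}\label{eq:Eis}
\int_{\varpi\text{ Eisenstein},\ \|\nu_\varpi\|\le X}d\varpi\ll X^{3+\vep}.
\end{equation}
Finally, all Satake parameters at $p$ have modulus between $p^{-1/2}$ and
$p^{1/2}$ \cite{JS81}, which is more than enough for the uniform bound
\begin{equation}\label{eq:Hecke}
A_\varpi(m)\ll m_1m_2\qquad(\varpi\in\Pi).
\end{equation}
In integrals over $\Pi$, functions of $\nu$ are evaluated at $\nu_\varpi$.

\section{Near Orthogonality of Poincar\'e Series}\label{sec:Poinc}

\begin{lem}\label{lem:lattice}
Let $z\in\fh^3$.
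\begin{enumerate}
\item[(a)] If $\gamma\in\G$, and both $z$ and $\gamma z$ have $y_1,y_2>1$, then
$\gamma$ is upper triangular.
\item[(b)] The number of $\gamma\in U(\Z)\bk\G$ with $y(\gamma z)\in\cB(\eta)$ is
$\ll(1+1/\eta_1)^3(1+1/\eta_2)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $z$ by $x\diag(a_1,a_2,a_3)$, with $a_i>0$ and $a_1a_2a_3=1$, so that
$y_1=a_2/a_3$ and $y_2=a_1/a_2$. Let $a_i'$ be the corresponding numbers for
$\gamma z$. Let $v$ be the last row of $\gamma$, and $v^*$ the first column of
$\gamma^{-1}$. Then $vz$ is the last row of $\gamma z$, and $z^{-1}v^*$ is the
first column of $(\gamma z)^{-1}$. Their Euclidean lengths are therefore
\begin{align}
a_3'&=\big|\big(a_1v_1,\ a_2(v_2+x_2v_1),\ a_3(v_3+x_1v_2+x_3v_1)\big)\big|,
\label{eq:row}\\
\frac1{a_1'}&=\Big|\Big(\frac{v_1^*-x_2v_2^*+(x_1x_2-x_3)v_3^*}{a_1},\
\frac{v_2^*-x_1v_3^*}{a_2},\ \frac{v_3^*}{a_3}\Big)\Big| .
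\label{eq:col}
\end{align}

(a) We have $a_1>a_2>a_3$. If $a_3'\le a_3$, then \eqref{eq:row} forces
$v_1=v_2=0$. Otherwise the same argument applies to the pair
$(\gamma z,\gamma^{-1})$. In either case the last row of $\gamma$ is
$(0,0,\pm1)$. Likewise, \eqref{eq:col} forces $v_3^*=v_2^*=0$ if $a_1'\ge a_1$,
and by the same symmetry the first column of $\gamma$ is always $(\pm1,0,0)^t$.

(b) If the count is not zero, we may translate $z$ so that $y(z)\in\cB(\eta)$.
Then $a_i'\asymp a_i$ for each $\gamma$ counted. By \eqref{eq:row}, the integers
$v_1,v_2,v_3$ are confined successively to intervals of lengths $O(a_3/a_1)$,
$O(a_3/a_2)$, $O(1)$. By \eqref{eq:col}, the integers $v_3^*,v_2^*,v_1^*$ are
confined to intervals of lengths $O(a_3/a_1)$, $O(a_2/a_1)$, $O(1)$. So the number
of pairs $(v,v^*)$ is
\[
\ll\Big(1+\frac1{\eta_1\eta_2}\Big)^2\Big(1+\frac1{\eta_1}\Big)\Big(1+\frac1{\eta_2}\Big)
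\le\Big(1+\frac1{\eta_1}\Big)^3\Big(1+\frac1{\eta_2}\Big)^3 .
\]
If $\gamma$ and $\gamma'$ give the same pair, then $\gamma'\gamma^{-1}$ has last
row $(0,0,1)$ and first column $(1,0,0)^t$, and so lies in $U(\Z)$.
\end{proof}

\begin{prop}\label{prop:Poinc}
Let $f$ be smooth and supported in $\cB(\eta)$, and let
$\eta_0=\min(\eta_1,\eta_2)$. Then
\[
\langle P_nf,P_mf\rangle
=\Big(\delta_{m,n}+O\big(Q^2(\eta_0^{-2}+\eta_0^{-8})\big)\Big)\|f\|^2 .
\]
\end{prop}

\begin{proof}
Let $M=\max(m_1,m_2,n_1,n_2)$. Note that $F_m$ is supported where
$y\in\cB(\eta_1/m_1,\eta_2/m_2)$.

Suppose first that $\eta_0>\kappa M$. Unfolding gives
\[
\langle P_nf,P_mf\rangle=\int_{U(\Z)\bk\fh^3}\
\sum_{\gamma\in U(\Z)\bk\G}F_n(\gamma z)\overline{F_m(z)}\,dz .
\]
Both $F_m$ and $F_n$ are supported where $y_1,y_2>1$. By Lemma
\ref{lem:lattice}(a), only the cosets of the four diagonal matrices in $\G$
contribute. The identity gives \eqref{eq:diag}. The other three fix $y$ and change
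the sign of $x_1$, of $x_2$, or of both. Since the $m_i$ and $n_i$ are positive,
their $x$-integrals vanish. So there is no error term in this case.

Now suppose that $\eta_0\le\kappa M$. By Lemma \ref{lem:lattice}(b), the sum
defining $P_mf(z)$ has at most $N\ll(1+m_1/\eta_0)^3(1+m_2/\eta_0)^3$ nonzero
terms. Hence $|P_mf(z)|^2\le N\sum_\gamma|F_m(\gamma z)|^2$, and unfolding gives
$\|P_mf\|^2\le N\|f\|^2$. The same holds for $n$. By Cauchy--Schwarz,
\[
|\langle P_nf,P_mf\rangle|+\|f\|^2
\ll\|f\|^2\prod_{l=m_1,m_2,n_1,n_2}(1+l/\eta_0)^2 .
\]
One of the four factors has $l=M$, and is $\ll M^2\eta_0^{-2}$. Each of the other
three is at most $l^2(1+1/\eta_0)^2$. So the product is
$\ll Q^2\eta_0^{-2}(1+1/\eta_0)^6$, as required.
\end{proof}

\section{Choice of Test Function and Bounds}\label{sec:test}

\subsection{The Mass Low in the Cusp}

\begin{lem}\label{lem:moment}
Let $r\ge0$ be an integer and let $s\ge r+1$. Then for all $\nu\in\fa$,
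\[
\int_{\R_+^2}|W_\nu(y)|^2(\det y)^s\,y_0^{-r}\,d^*y\ll H_\nu^{3s-3-r}.
\]
\end{lem}

\begin{proof}
Put $V:=y_1^2+y_2^2$. We claim that for any fixed monomial $\sigma=y_1^ay_2^b$,
\begin{equation}\label{eq:energy}
\int|W_\nu|^2\,V\sigma\,d^*y\ll H_\nu^2\int|W_\nu|^2\,\sigma\,d^*y .
\end{equation}
Use the coordinates $t_i=\log y_i$, in which $|W_\nu|^2d^*y=|w|^2dt$ and $\cD$ is
the Laplacian of a Euclidean metric. By \eqref{eq:Toda},
\[
\cD|w|^2\ge2\Re(\bar w\,\cD w)=\big(8\pi^2V-\|\nu\|^2\big)|w|^2 .
\]
Fix $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$ and $\chi(0)=1$. Multiply the
inequality by $\sigma\chi(t/Z)$, integrate, and move $\cD$ onto this factor. Since
$\cD(\sigma\chi(t/Z))\ll\sigma$ uniformly in $Z\ge1$, we get
\[
8\pi^2\int|w|^2\,V\sigma\,\chi(t/Z)\,dt\le\big(\|\nu\|^2+O(1)\big)\int|w|^2\sigma\,dt .
\]
Letting $Z\to\infty$ proves \eqref{eq:energy}, by Fatou's lemma.

Now $(\det y)/y_0\le V$, so $(\det y)^sy_0^{-r}\le V^r(\det y)^{s-r}$. Each power
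of $V$ is a sum of monomials, so we may apply \eqref{eq:energy} $r$ times. By
\eqref{eq:Stade}, the integral in the lemma is
$\ll H_\nu^{2r}\,\Theta_{s-r}(\nu)\ll H_\nu^{2r+3(s-r-1)}$.
\end{proof}

\subsection{A Substitute for the Kuznetsov Formula}

\begin{prop}\label{prop:main}
Fix $s\ge9$. For all $q\in\PW$ and $m,n\in\Z_{\ge1}^2$,
\[
\int_\Pi A_\varpi(m)\overline{A_\varpi(n)}\,|q|^2\,\Theta_s\,d\varpi
=\delta_{m,n}\int_\fa|q|^2\,\Theta_s\,d\mu
+O\Big(Q^2\int_\fa|q|^2H_\nu^{3s-5}\,d\mu\Big),
\]
and the left side converges absolutely.
\end{prop}

\begin{proof}
Let $k$ correspond to $q$ as in \eqref{eq:PW}. For $\eta\in\R_+^2$, viewed as a
diagonal matrix, define $f_\eta$ by
\[
\overline{f_\eta(y)}:=\int_{U(\R)}k(\eta^{-1}xy)\,e_{(1,1)}(x)\,dx .
\]
The point $\eta^{-1}xy$ has $y$-coordinates $(y_1/\eta_1,y_2/\eta_2)$, so $f_\eta$
is smooth and supported in $\cB(\eta)$. Taking $F=W_\nu$ and $g=\eta$ in
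\eqref{eq:PW}, we find that
\[
f_\eta^\sharp(\nu)=q(\nu)W_\nu(\eta).
\]
Apply Proposition \ref{prop:Poinc} to $f_\eta$, and expand the two sides by
\eqref{eq:spec} and \eqref{eq:Planch}:
\begin{multline*}
\int_\Pi A_\varpi(m)\overline{A_\varpi(n)}\,|q(\nu)|^2|W_\nu(\eta)|^2\,d\varpi\\
=\Big(\delta_{m,n}+O\big(Q^2(\eta_0^{-2}+\eta_0^{-8})\big)\Big)
\int_\fa|q(\nu)|^2|W_\nu(\eta)|^2\,d\mu .
\end{multline*}
Now integrate against $(\det\eta)^s\,d^*\eta$. The left side and the main term are
evaluated by \eqref{eq:Stade}. The error term is bounded by Lemma
\ref{lem:moment}, with $r=2$ and $r=8$. When $m=n=(1,1)$ the integrands are
nonnegative, so we may interchange the integrals, and we find that
$\int_\Pi|q|^2\Theta_s\,d\varpi$ is finite. By \eqref{eq:Hecke}, this justifies
the interchange for all $m,n$.
\end{proof}

\subsection{An Upper Bound for the Spectral Measure}

Fix a radial function $b\in\PW$ with $b\ge0$ and $\int b=1$, which is strictly
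positive on the closed unit ball. (Take a multiple of $|\hat\beta|^2$, where
$\beta\ge0$ is a radial bump function of small support.) For a function $F\ge0$ on
$\fa$, write $F^*(\xi):=\sup_{\|\nu-\xi\|\le1}F(\nu)$.

\begin{cor}\label{cor:local}
For every Borel function $F\ge0$ on $\fa$,
\[
\int_\Pi F(\nu)\,C_\nu^8\,d\varpi\ll\int_\fa F^*(\xi)\,H_\xi^{27}\,d\xi .
\]
\end{cor}

\begin{proof}
For $\xi\in\fa$, let $q(\nu)=\sum_\tau b(\tau\nu-\xi)$, where $\tau$ runs over the
Weyl group. Then $q\in\PW$, and $q(\nu)\gg1$ for $\|\nu-\xi\|\le1$. Proposition
\ref{prop:main}, with $s=9$ and $m=n=(1,1)$, gives
\[
\int_{\|\nu_\varpi-\xi\|\le1}C_\nu^8\,d\varpi
\ll\int_\fa q^2H_\nu^{24}\,d\mu\ll H_\xi^{27},
\]
because $b$ decays rapidly. Multiply by $F^*(\xi)$, integrate over $\xi$, and use
$F(\nu)\ll\int_{\|\xi-\nu\|\le1}F^*(\xi)\,d\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:orth}}\label{sec:pfOrth}

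From now on, $\omega_T(\nu)$ stands for $(1+\|\nu\|/T)^{-B}$, where the fixed
exponent $B$ may be taken as large as we please in each estimate.

\subsection{The Weight}

Let $G(\nu):=e^{-\|\nu\|^2/(2T^2)}$, and let $q:=G*b$ be its convolution with $b$.
Then $q\in\PW$. The second derivatives of $G$ are $O(T^{-2}\omega_T)$, and $b$ is
an even Schwartz function of integral $1$. So Taylor's formula gives
\begin{equation}\label{eq:q}
q=G+O(T^{-2}\omega_T).
\end{equation}

For fixed $\sigma>0$ and real $|t|\ge1$, we have
\[
|\G(\sigma+it)|^2=2\pi|t|^{2\sigma-1}e^{-\pi|t|}\big(1+O(t^{-2})\big),
\]
since the term of order $1/t$ in Stirling's series for $\log\G(\sigma+it)$ is
purely imaginary. Hence, for all $\nu_k\in i\R$,
\[
\frac{\left|\G\left(\frac{2+R+3\nu_k}4\right)\right|^4}
     {\left|\G\left(\frac{1+R+3\nu_k}2\right)\right|^2}
=2^{1-R}\pi+O\big((1+|\nu_k|)^{-2}\big).
\]
Comparing \eqref{eq:h} with \eqref{eq:Stade}, we obtain a constant $c'>0$ such
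that
\[
h_{T,R}=c'\,G^2\,\Theta_{R+1}\Big(1+O\Big(\sum_k(1+|\nu_k|)^{-2}\Big)\Big).
\]
Recall that $\Theta_{R+1}\asymp C_\nu^R$ and $C_\nu\ll H_\nu^3$. Since
$C_\nu/(1+|\nu_k|)\ll H_\nu^2$, the error here is
$O(C_\nu^{R-2}H_\nu^4\,\omega_T)$. By \eqref{eq:q}, replacing $G^2$ by $q^2$ costs
$O(T^{-2}C_\nu^R\,\omega_T)$, which obeys the same bound. As $R\ge10$, we conclude
that
\begin{equation}\label{eq:compare}
h_{T,R}=c'\,q^2\,\Theta_{R+1}+O\big(C_\nu^8\,H_\nu^{3R-26}\,\omega_T\big).
\end{equation}

\subsection{The Main Term}

Put $\cM:=\int_\fa q^2\,\Theta_{R+1}\,d\mu$, and substitute $\nu\mapsto T\nu$. By
\eqref{eq:q}, \eqref{eq:Stade} and dominated convergence, $T^{-5-3R}\cM$ tends to
a positive multiple of
\[
\int_\fa e^{-\|\nu\|^2}\,|\nu_1\nu_2\nu_3|^{R+1}\,d\nu .
\]

\subsection{Completion of the Proof}

Proposition \ref{prop:main} with $s=R+1$ gives
\[
\int_\Pi A_\varpi(m)\overline{A_\varpi(n)}\,q^2\,\Theta_{R+1}\,d\varpi
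=\delta_{m,n}\cM+O\big(Q^2T^{3+3R}\big),
\]
since $\int H_\nu^{3R-2}\omega_T\,d\mu\ll T^{3+3R}$. We have
$q^2\Theta_{R+1}\ll H_\nu^{3R}\omega_T$. So by \eqref{eq:Eis}, \eqref{eq:Hecke}
and a dyadic decomposition, the Eisenstein series contribute
$O(Q\,T^{3+3R+\vep})$ to the left side. In the cuspidal part we use
\eqref{eq:compare} to replace $q^2\Theta_{R+1}$ by $h_{T,R}/c'$. By
\eqref{eq:Hecke} and Corollary \ref{cor:local}, this costs
\[
\ll Q\int_\fa H_\xi^{3R+1}\,\omega_T(\xi)\,d\xi\ll Q\,T^{3+3R}.
\]
Therefore, with a constant $c''>0$ depending only on $R$,
\[
\sum_jA_j(m)\overline{A_j(n)}\,\frac{h_{T,R}(\nu^{(j)})}{\cL_j}
=c''\,\delta_{m,n}\,\cM+O\big(Q^2T^{3+3R+\vep}\big).
\]
The case $m=n=(1,1)$ gives \eqref{eq:Weyl}. It also lets us replace $c''\cM$ by
$\sum_jh_{T,R}(\nu^{(j)})/\cL_j$, which gives \eqref{eq:orth}. \qed

\section{The Explicit Formula}\label{sec:expl}

\subsection{Zeros and Primes}

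We now assume the Ramanujan conjectures at all places, so that the Satake
parameter of $\phi$ at $p$ is a conjugacy class $g_p$ in $\SU(3)$. Let $\chi_\rho$
be the character of $\rho$. Let $\lambda$ run, with multiplicity, over the weights
of $\rho$, viewed as linear forms in $\nu$. These are the $\alpha_k$ for $\std$;
the $\alpha_j+\alpha_k$ with $j\le k$ for $\sym^2$; and $0$, $0$ and the
$\alpha_j-\alpha_k$ with $j\ne k$ for $\Ad$. Exactly $d_\rho$ of them are nonzero.
With $\G_\R(s)=\pi^{-s/2}\G(s/2)$, the completed $L$-function and the analytic
conductor are
\[
\Lambda(s,\rho(\phi))=\prod_\lambda\G_\R(s+\lambda(\nu))
\prod_p\det\big(1-\rho(g_p)p^{-s}\big)^{-1},
\qquad
c_{\rho(\phi)}:=\prod_\lambda(1+|\lambda(\nu)|).
\]
The conductor in \cite{GK13} agrees with $c_{\rho(\phi)}$ up to a bounded factor.
We have
\[
\Lambda(s,\sym^2\phi)=\frac{\Lambda(s,\phi\times\phi)}{\Lambda(s,\tilde\phi)},
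\qquad
\Lambda(s,\Ad\phi)=\frac{\Lambda(s,\phi\times\tilde\phi)}{\G_\R(s)\zeta(s)} .
\]
The standard and Rankin--Selberg $L$-functions have the usual functional
equations, with arithmetic conductor $1$. They are entire, except that
$\Lambda(s,\phi\times\phi')$ has simple poles at $s=0,1$ when $\phi'=\tilde\phi$
\cite{GJ72,JPSS83,MW89}. The two quotients have no poles other than $s=0,1$
\cite{BG92,Yan21}. (We need this last fact only to know that $D$ counts zeros with
positive multiplicities.) Set $r_{\rho(\phi)}=1$ if $\rho=\sym^2$ and $\phi$ is
self-dual, and $r_{\rho(\phi)}=0$ otherwise.

Put $L:=\log C_\rho$. Apply the explicit formula \cite[\S5.5]{IK04} to
$\Lambda(s,\phi)$, or to the numerator and denominator of a quotient and subtract.
The result is
\begin{multline*}
D(\rho(\phi);\psi)=\frac1L\sum_\lambda\int_\R\psi(x)\,
2\Re\frac{\G_\R'}{\G_\R}\Big(\frac12+\lambda(\nu)+\frac{2\pi ix}L\Big)dx
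+2r_{\rho(\phi)}\,\psi\Big(\frac L{4\pi i}\Big)\\
-\frac2L\sum_p\sum_{k\ge1}\frac{\log p}{p^{k/2}}\,
\hat\psi\Big(\frac{k\log p}L\Big)\Re\chi_\rho(g_p^k).
\end{multline*}
For real $t$ we have $2\Re(\G_\R'/\G_\R)(\frac12+it)=\log(1+|t|)+O(1)$, and
shifting $t$ by $u$ changes $\log(1+|t|)$ by at most $\log(1+|u|)$. Also,
$|\chi_\rho|\le8$ on $\SU(3)$, so the terms with $k\ge3$ contribute $O(1/L)$.
Thus, uniformly in $\phi$,
\begin{multline}\label{eq:explicit}
D(\rho(\phi);\psi)=\hat\psi(0)\,\frac{\log c_{\rho(\phi)}}L
+2r_{\rho(\phi)}\,\psi\Big(\frac L{4\pi i}\Big)\\
-\frac2L\sum_{k=1,2}\sum_p\frac{\log p}{p^{k/2}}\,
\hat\psi\Big(\frac{k\log p}L\Big)\Re\chi_\rho(g_p^k)+O\Big(\frac1L\Big).
\end{multline}

\subsection{Conductors and Poles}

\begin{lem}\label{lem:cond}
As $T\to\infty$, we have $\PP_T(\phi\text{ is self-dual})\ll1/T$, and
\begin{equation}\label{eq:cond}
\E_T\log c_{\rho(\phi)}=d_\rho\log T+O(1).
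\end{equation}
\end{lem}

\begin{proof}
We have $h_{T,R}\ll C_\nu^8H_\nu^{3R-24}\omega_T$. So Corollary \ref{cor:local}
and \eqref{eq:Weyl} give, for any Borel function $F\ge0$,
\[
\E_TF(\nu)\ll T^{-2}\int_\fa F^*(\xi)\,\omega_T(\xi)\,d\xi .
\]
Hence, for a fixed nonzero linear form $\lambda$ and any $X\ge1$,
\[
\E_T|\lambda(\nu)|\ll T,\qquad\PP_T\big(|\lambda(\nu)|\le X\big)\ll X/T .
\]
If $\phi$ is self-dual, then $\{\alpha_k\}=\{-\alpha_k\}$, so some $\alpha_k$
vanishes. The first assertion follows.

Now let $Y:=\log\big((1+|\lambda(\nu)|)/T\big)$. The positive part of $Y$ has
expectation at most $\E_T(1+|\lambda(\nu)|)/T\ll1$. The negative part has
expectation
\[
\int_1^T\PP_T\big(1+|\lambda(\nu)|<X\big)\,\frac{dX}X\ll1 .
\]
Summing over the $d_\rho$ nonzero weights gives \eqref{eq:cond}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pfMain}

\subsection{Local Analysis}

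Let $V_{a,b}$ be the irreducible representation of $\SL(3,\C)$ whose highest weight
has coordinates $(a,b)$ in the basis of fundamental weights, labelled so that
$\std=V_{0,1}$. By the Casselman--Shalika formula \cite{CS80}, $A(p^a,p^b)$ is the
trace of $g_p$ on $V_{a,b}$. So Theorem \ref{thm:orth}, with $n=(1,1)$, says that
this trace has expectation
\begin{equation}\label{eq:char}
\delta_{(a,b),(0,0)}+O\big(T^{-2+\vep}p^{2(a+b)}\big).
\end{equation}

Our three representations are $V_{0,1}$, $V_{0,2}$ and $V_{1,1}$. Let
$\ell=1,2,2$ be the respective values of $a+b$. The function
$g\mapsto\chi_\rho(g^2)$ is the character of $\sym^2\rho$ minus that of
$\wedge^2\rho$. Every constituent of $\rho\otimes\rho$ has $a+b\le2\ell$, since
subtracting a simple root lowers $a+b$. The coefficient of the trivial character
is the Frobenius--Schur indicator $\iota_\rho$. It is $0$ for $\std$ and $\sym^2$,
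which are not self-dual, and $1$ for $\Ad$, which preserves the Killing form. By
\eqref{eq:char},
\begin{equation}\label{eq:primes}
\E_T\,\chi_\rho(g_p)\ll T^{-2+\vep}p^{2\ell},\qquad
\E_T\,\chi_\rho(g_p^2)=\iota_\rho+O\big(T^{-2+\vep}p^{4\ell}\big).
\end{equation}

\subsection{Averaging the Explicit Formula}

Choose $\delta<\delta_\rho$ such that $\hat\psi$ is supported in
$[-\delta,\delta]$, and put $P:=C_\rho^{\delta}\asymp T^{d_\rho\delta}$. We take
the expectation of each term of \eqref{eq:explicit}.

By \eqref{eq:cond}, the first term gives $\hat\psi(0)+O(1/L)$. Fourier inversion
gives $\psi(L/4\pi i)\ll P^{1/2}\ll T^{2/5}$. So by Lemma \ref{lem:cond}, the
second term gives $O(T^{-3/5})$.

In the sum over primes only $p^k\le P$ occurs. The error terms in
\eqref{eq:primes} therefore contribute
\[
\ll T^{-2+\vep}\Big(\sum_{p\le P}p^{2\ell-1/2}+\sum_{p\le\sqrt P}p^{4\ell-1}\Big)
\ll T^{-2+\vep}P^{2\ell+1/2}.
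\]
In all three cases $d_\rho\,\delta_\rho\,(2\ell+\frac12)=2$. Since
$\delta<\delta_\rho$, the bound above is a negative power of $T$ once $\vep$ is
small. What remains of the sum over primes is
\[
-\frac{2\iota_\rho}L\sum_p\frac{\log p}p\,\hat\psi\Big(\frac{2\log p}L\Big)
=-\iota_\rho\int_0^\infty\hat\psi(u)\,du+O\Big(\frac1L\Big)
=-\frac{\iota_\rho}2\,\psi(0)+O\Big(\frac1L\Big),
\]
by partial summation from $\sum_{p\le x}(\log p)/p=\log x+O(1)$. Altogether,
\[
\E_T\,D(\rho(\phi);\psi)
=\hat\psi(0)-\frac{\iota_\rho}2\,\psi(0)+O\Big(\frac1{\log T}\Big).
\]
Finally, $\sin(2\pi x)/(2\pi x)$ is the Fourier transform of
$\frac12\mathbf 1_{[-1,1]}$, and $\hat\psi$ is supported in $(-1,1)$. So the main
term equals $\int_\R\psi(x)W_\rho(x)\,dx$, and Theorem \ref{thm:main} is proved.
\qed

\begin{thebibliography}{JPSS83}

\bibitem[BG92]{BG92}
D.~Bump and D.~Ginzburg.
Symmetric square $L$-functions on $\GL(r)$.
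{\em Ann. of Math. (2)}, 136:137--205, 1992.

\bibitem[Blo13]{Blo13}
V.~Blomer.
Applications of the Kuznetsov formula on $\GL(3)$.
{\em Invent. Math.}, 194:673--729, 2013.

\bibitem[Blo23]{Blo23}
V.~Blomer.
Density theorems for $\GL(n)$.
{\em Invent. Math.}, 232:683--711, 2023.

\bibitem[But16]{But16}
J.~Buttcane.
The spectral Kuznetsov formula on $\SL(3)$.
{\em Trans. Amer. Math. Soc.}, 368:6683--6714, 2016.

\bibitem[CS80]{CS80}
W.~Casselman and J.~Shalika.
The unramified principal series of $p$-adic groups II. The Whittaker function.
{\em Compositio Math.}, 41:207--231, 1980.

\bibitem[GJ72]{GJ72}
R.~Godement and H.~Jacquet.
{\em Zeta functions of simple algebras}.
Lecture Notes in Math. 260, Springer, 1972.

\bibitem[GK12]{GK12}
D.~Goldfeld and A.~Kontorovich.
On the determination of the Plancherel measure for Lebedev-Whittaker transforms
on $\GL(n)$.
{\em Acta Arith.}, 155:15--26, 2012.

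\bibitem[GK13]{GK13}
D.~Goldfeld and A.~Kontorovich.
On the $\GL(3)$ Kuznetsov formula with applications to symmetry types of families
of $L$-functions.
In {\em Automorphic representations and $L$-functions}, Tata Inst. Fund. Res.,
2013. arXiv:1203.6667.

\bibitem[Gol06]{Gol06}
D.~Goldfeld.
{\em Automorphic forms and $L$-functions for the group $\GL(n,\R)$}.
Cambridge Univ. Press, 2006.

\bibitem[Hel84]{Hel84}
S.~Helgason.
{\em Groups and geometric analysis}.
Academic Press, 1984.

\bibitem[HL94]{HL94}
J.~Hoffstein and P.~Lockhart.
Coefficients of Maass forms and the Siegel zero. With an appendix by D.~Goldfeld,
J.~Hoffstein and D.~Lieman.
{\em Ann. of Math. (2)}, 140:161--181, 1994.

\bibitem[HR95]{HR95}
J.~Hoffstein and D.~Ramakrishnan.
Siegel zeros and cusp forms.
{\em Internat. Math. Res. Notices}, (6):279--308, 1995.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski.
{\em Analytic number theory}.
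Amer. Math. Soc., 2004.

\bibitem[ILS00]{ILS00}
H.~Iwaniec, W.~Luo, and P.~Sarnak.
Low lying zeros of families of $L$-functions.
{\em Publ. Math. IH\'ES}, 91:55--131, 2000.

\bibitem[Iwa02]{Iwa02}
H.~Iwaniec.
{\em Spectral methods of automorphic forms}.
Second edition, Amer. Math. Soc., 2002.

\bibitem[Jan21]{Jan21}
S.~Jana.
Applications of analytic newvectors for $\GL(n)$.
{\em Math. Ann.}, 380:915--952, 2021.

\bibitem[JN19]{JN19}
S.~Jana and P.~D.~Nelson.
Analytic newvectors for $\GL_n(\R)$.
arXiv:1911.01880.

\bibitem[JPSS83]{JPSS83}
H.~Jacquet, I.~Piatetski-Shapiro, and J.~Shalika.
Rankin-Selberg convolutions.
{\em Amer. J. Math.}, 105:367--464, 1983.

\bibitem[JS81]{JS81}
H.~Jacquet and J.~Shalika.
On Euler products and the classification of automorphic representations I.
{\em Amer. J. Math.}, 103:499--558, 1981.

\bibitem[Kos79]{Kos79}
B.~Kostant.
Quantization and representation theory.
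In {\em Representation theory of Lie groups}, London Math. Soc. Lecture Note Ser.
34, 1979.

\bibitem[KS99]{KS99}
N.~M.~Katz and P.~Sarnak.
{\em Random matrices, Frobenius eigenvalues, and monodromy}.
Amer. Math. Soc., 1999.

\bibitem[MT21]{MT21}
J.~Matz and N.~Templier.
Sato-Tate equidistribution for families of Hecke-Maass forms on
$\SL(n,\R)/\mathrm{SO}(n)$.
{\em Algebra Number Theory}, 15:1343--1428, 2021.

\bibitem[MW89]{MW89}
C.~M{\oe}glin and J.-L.~Waldspurger.
Le spectre r\'esiduel de $\GL(n)$.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:605--674, 1989.

\bibitem[ST16]{ST16}
S.~W.~Shin and N.~Templier.
Sato-Tate theorem for families and low-lying zeros of automorphic $L$-functions.
{\em Invent. Math.}, 203:1--177, 2016.

\bibitem[Sta02]{Sta02}
E.~Stade.
Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals.
{\em Israel J. Math.}, 127:201--219, 2002.

\bibitem[Wal23]{Wal23}
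N.~R.~Wallach.
The spherical Whittaker inversion theorem and the quantum non-periodic Toda
lattice.
arXiv:2303.11256.

\bibitem[Yan21]{Yan21}
L.~Yang.
Holomorphy of adjoint $L$-functions for $\GL(n)$: $n\le4$.
{\em Math. Ann.}, 381, 2021. arXiv:1903.09881.

\end{thebibliography}

\end{document}
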